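\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{The snapping out Brownian motion as a thin layer limit:\\
a proof with two clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Lejay: a one-dimensional diffusion
through a thin layer of small diffusivity, restarted from a side of the layer
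whenever it reaches the middle, converges to the snapping out Brownian motion
in the Skorohod topology. Both processes are read from the same Brownian paths
with two different clocks. The convergence then holds almost surely, and
neither a resolvent computation nor a tightness estimate is needed.
\end{abstract}

\section{Introduction}

A membrane in a diffusive medium is often modelled by a thin layer where the
diffusivity is small. In dimension one, for a fixed $\kappa>0$, the
concentration solves
\begin{equation}\label{eq:pde}
\partial_t v=\tfrac12\partial_x(a^\eps\partial_x v)
\qquad\text{with }
a^\eps(x):=\begin{cases}\kappa\eps,&\text{if }|x|\le\eps,\\
1,&\text{if }|x|>\eps.\end{cases}
\end{equation}
As $\eps\to0$, the layer shrinks to a point while its resistance
$\int_{-\eps}^{\eps}\dd x/a^\eps(x)=2/\kappa$ does not change. What remains is
the heat equation on each half-line, with the condition of a
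\emph{semi-permeable barrier} (see, e.g., \cite{sanchez}, Chapter~13):
\[
\partial_xv(t,0+)=\partial_xv(t,0-)=\frac{\kappa}{2}\bigl(v(t,0+)-v(t,0-)\bigr).
\]

Lejay \cite{lejay} associated to this condition the \emph{snapping out
Brownian motion} (SNOB). Its state space is
$\GG=(-\infty,0-]\cup[0+,+\infty)$, in which the origin is split in two. Let
$X^\eps$ be the diffusion attached to \eqref{eq:pde}, and let $Z^\eps$ be the
same process sent to $\eps$ or $-\eps$ at random each time it reaches $0$. The
main result of \cite{lejay}, Theorem~2 there, is that $Z^\eps$ converges in
distribution to the SNOB in the Skorohod topology. Its proof identifies the
resolvent of the SNOB, computes the Green kernel of $X^\eps$ and the Laplace
transform of its hitting time of $0$, applies the Trotter--Kato theorem, and
ends with a tightness argument.

The aim of this article is to replace these steps by one observation. In the
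natural scale of $X^\eps$, a half of the layer has length $1/\kappa$ for every
$\eps$. Between two restarts, $Z^\eps$ is therefore described by a Brownian
motion stopped at $-1/\kappa$, with a clock that runs at speed $1$ above $0$
and at speed $\kappa\eps$ below. Setting $\eps=0$ in this clock gives exactly
one life of the SNOB. The theorem follows by comparing the two clocks. The
restarts of the two processes are matched one by one, which takes care of the
jumps between $0-$ and $0+$ that the distance of $\RR$ does not see.

The ingredients are not new. Scale functions and the removal of the negative
excursions by a time change are found in the book of It\^o and McKean
\cite{ito-mckean}. Proving limit theorems by changing the time of a single
Brownian motion is the method of Stone \cite{stone}. The closest works are the
following two. Li and Sun \cite{li-sun} showed with Dirichlet forms that the
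SNOB is, up to a shift of the two half-lines, the trace of a Brownian motion
outside an interval; Proposition~\ref{prop:ebm} below is a one-sided, pathwise
form of this fact. They also treated general layers by Mosco convergence, which
gives the convergence of the finite-dimensional distributions. Mandrekar and
Pilipenko \cite{mandrekar} obtained a limit of the same kind for a layer with a
strong drift. They cut out the time spent near the layer and let a geometric
number of crossings converge to an exponential variable. Here, the exponential
variable is already present in the Brownian path, and it is the same for all
$\eps$.

We use no result of \cite{lejay}, \cite{li-sun}, \cite{mandrekar} or
\cite{stone}. Besides It\^o's calculus, we need three textbook facts
(\cite{revuz-yor}, Sections V.1, VI.1 and VI.2).
\begin{itemize}
\item \emph{It\^o--Tanaka formula.} For a continuous semimartingale $Y$ with
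symmetric local times $L^y(Y)$ and a continuous, piecewise affine $f$,
\[
\dd f(Y)=\tfrac12(f'_++f'_-)(Y)\,\dd Y
+\tfrac12\sum_y(f'_+-f'_-)(y)\,\dd L^y(Y).
\]
\item \emph{Dambis--Dubins--Schwarz theorem.} A continuous local martingale $M$
with $M_0=0$ and $\langle M\rangle_\infty=\infty$ is equal to
$\beta_{\langle M\rangle}$ for a Brownian motion $\beta$.
\item \emph{Skorohod's lemma.} Let $y$ and $k$ be continuous, with $y_0\ge0$,
$k_0=0$ and $k$ nondecreasing. If $y+k\ge0$ and $\dd k$ is carried by
$\{y+k=0\}$, then $k_t=\sup_{s\le t}y_s^-$, where $y^\pm:=\max(\pm y,0)$.
\end{itemize}

\textit{Outline.} Sections~\ref{sec:ebm} and~\ref{sec:snob} recall the
definitions of the elastic Brownian motion and of the SNOB. The theorem is
stated and proved in Section~\ref{sec:layer}.

\section{Elastic Brownian motion}\label{sec:ebm}

For $r\ge0$ and a Brownian motion $\beta$ starting from $0$, set
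\begin{equation}\label{eq:reflected}
L_u:=\sup_{s\le u}(r+\beta_s)^-\quad\text{and}\quad R_u:=r+\beta_u+L_u.
\end{equation}
Then $R$ is a reflected Brownian motion starting from $r$, and $L$ is its
symmetric local time at $0$. Let $\xi$ be exponential with parameter $\kappa$
and independent of $\beta$. The \emph{elastic Brownian motion} (EBM) is $R$
killed at time
\[
\fk:=\inf\{u\ge0\mid L_u\ge\xi\}.
\]
We denote it by $(R,\fk)$. Almost surely, $0<\fk<\infty$ and $R_\fk=0$. The
distribution of $\fk$ has no atom, since $\PP[\fk=u]\le\PP[\xi=L_u]=0$.

\section{The snapping out Brownian motion}\label{sec:snob}

A point $y\in\GG$ is given by its sign and its modulus, with
$\sgn(0\pm)=\pm1$. The topology of $\GG$ is that of the distance
\[
\rho(y,z):=\bigl||y|-|z|\bigr|+\ind_{\{\sgn(y)\ne\sgn(z)\}}.
\]
The SNOB is defined in \cite{lejay} by piecing out \cite{ikeda}, that is, by
putting independent lives of the EBM end to end.

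\begin{definition}\label{def:snob}
Let $x\in\GG$. Let $(R^n,\fk_n)_{n\ge0}$ be EBMs with $R^0_0=|x|$ and $R^n_0=0$
for $n\ge1$. Let $S_0:=\sgn(x)$, and let $(S_n)_{n\ge1}$ be uniform on
$\{-1,1\}$. All these objects are independent. With $\zeta_0:=0$ and
$\zeta_{n+1}:=\zeta_n+\fk_n$, the \emph{SNOB} starting from $x$ is the process
$X$ on $\GG$ with sign $S_n$ and modulus $R^n_{u-\zeta_n}$ at each time
$u\in[\zeta_n,\zeta_{n+1})$.
\end{definition}

The $\fk_n$, $n\ge1$, are positive and i.i.d., so that $\zeta_n$ increases
strictly to infinity. For $n\ge1$, the distribution of $\zeta_n$ has no atom.
The modulus $|X|$ is continuous, because each life ends at $0$, where the next
one starts.

We also recall the Skorohod topology (\cite{ethier-kurtz}, Section~3.5, and
\cite{billingsley}, Section~12). Paths $z^\eps$ converge to $z$ in
$\cD([0,\infty);\GG)$ when there are increasing homeomorphisms $\lambda_\eps$
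of $[0,\infty)$ such that, for every $T>0$,
\begin{equation}\label{eq:J1}
\sup_{u\le T}\Bigl(|\lambda_\eps(u)-u|
+\rho\bigl(z^\eps_u,z_{\lambda_\eps(u)}\bigr)\Bigr)
\xrightarrow[\eps\to0]{}0.
\end{equation}
They converge in $\cD([0,T];\GG)$ when \eqref{eq:J1} holds for this $T$ with
$\lambda_\eps(T)=T$.

\section{The thin layer problem}\label{sec:layer}

As in \cite{lejay}, the diffusion $X^\eps$ generated by
$\frac12\partial_x(a^\eps\partial_x)$ is the solution to
\begin{equation}\label{eq:sde}
\dd X^\eps_u=\sqrt{a^\eps(X^\eps_u)}\,\dd B_u
+\eta_\eps\,\dd L^{\eps}_u(X^\eps)-\eta_\eps\,\dd L^{-\eps}_u(X^\eps)
\qquad\text{with }\eta_\eps:=\frac{1-\kappa\eps}{1+\kappa\eps},
\end{equation}
for a Brownian motion $B$. The process $Z^\eps$ follows $X^\eps$ until it
reaches $0$. It then jumps to $\eps$ or $-\eps$ according to an independent
fair coin, and a new life begins from there. By convention, starting from
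$0\pm$ means starting from $\pm\eps$. The paths of $Z^\eps$ belong to
$\cD([0,\infty);\GG)$, the left limit at the end of a life being $0+$ or $0-$.

\begin{theorem}\label{thm:main}
Let $x\in\GG$. As $\eps\to0$, the process $Z^\eps$ starting from $x$ converges
in distribution to the SNOB starting from $x$, in $\cD([0,\infty);\GG)$ and in
$\cD([0,T];\GG)$ for every $T>0$. Moreover, the processes can be constructed on
one probability space so that each of these convergences is almost sure.
\end{theorem}

Two propositions describe one life of each process. In both of them, $W$ is a
Brownian motion starting from $r\ge0$, and $\tau$ is its first hitting time of
$-1/\kappa$.

\begin{proposition}\label{prop:ebm}
Set $A_t:=\int_0^t\ind_{\{W_s>0\}}\,\dd s$. There is an EBM $(R,\fk)$ starting
from $r$, which is a function of $W$, such that almost surely
\[
R_{A_t}=W_t^+\ \text{ for all }t\ge0\qquad\text{and}\qquad\fk=A_\tau.
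\]
\end{proposition}

\begin{remark}
This is classical in substance. The martingale $Q$ below is of the type used by
Az\'ema and Yor \cite{azema-yor}, and the computation \eqref{eq:joint} is the
usual argument for Knight's theorem on orthogonal martingales \cite{knight}.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:ebm}]
Set $M:=\int_0^\cdot\ind_{\{W>0\}}\,\dd W$,
$N:=\int_0^\cdot\ind_{\{W\le0\}}\,\dd W$ and $K:=\frac12L^0(W)$. By the
It\^o--Tanaka formula,
\[
W^+=r+M+K\quad\text{and}\quad W^-=K-N.
\]
We have $\langle M\rangle=A$, and $A_\infty=\infty$ by recurrence, so that
$M=\beta_A$ for a Brownian motion $\beta$. Define $L$ and $R$ from $\beta$ by
\eqref{eq:reflected}. Skorohod's lemma gives
$K_t=\sup_{s\le t}(r+M_s)^-=L_{A_t}$, and then $W_t^+=R_{A_t}$.

Set $\xi:=K_\tau$. For $\theta\ge0$ and a real step function $h$ with compact
support in $[0,\infty)$, consider
\[
Q_t:=(1+\theta W_t^-)e^{-\theta K_t}\quad\text{and}\quad
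E_t:=\exp\biggl(i\int_0^th(A_s)\,\dd M_s
+\frac12\int_0^{A_t}h(u)^2\,\dd u\biggr).
\]
Since $W^-\,\dd K=0$, It\^o's formula gives
$\dd Q=-\theta e^{-\theta K}\,\dd N$, while $\dd E=ih(A)E\,\dd M$. Besides,
$\langle M,N\rangle=0$, $E$ is bounded, and $0\le Q\le1+\theta/\kappa$ on
$[0,\tau]$. Hence $E_tQ_{t\wedge\tau}$ is a bounded martingale starting from
$1$. The equality $\EE[E_\infty Q_\tau]=1$ reads
\begin{equation}\label{eq:joint}
\EE\biggl[\exp\biggl(i\int_0^\infty h\,\dd\beta-\theta\xi\biggr)\biggr]
=\exp\biggl(-\frac12\int_0^\infty h(u)^2\,\dd u\biggr)
\frac{\kappa}{\kappa+\theta}.
\end{equation}
Thus $\xi$ is exponential with parameter $\kappa$ and independent of $\beta$,
and $(R,\fk)$ is an EBM for $\fk:=\inf\{u\mid L_u\ge\xi\}$.

Finally, $L_{A_\tau}=\xi=L_\fk$. The nondecreasing function $L$ takes only
countably many values more than once. Almost surely $\xi$ is not one of them,
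as it is independent of $L$ and has a density. So $A_\tau=\fk$.
\end{proof}

We now set
\[
\phi_\eps(y):=\eps+y^+-\kappa\eps y^-\quad\text{for }y\ge-1/\kappa,
\qquad
c_\eps(y):=\ind_{\{y>0\}}+\kappa\eps\ind_{\{y\le0\}}.
\]

\begin{proposition}\label{prop:layer}
Set $C_t:=\int_0^tc_\eps(W_s)\,\dd s$. The path $Y$ defined on $[0,C_\tau]$ by
$Y_{C_t}:=\phi_\eps(W_t)$ is distributed as $X^\eps$ starting from $\eps+r$, up
to its first hitting time of $0$. The same holds for $-Y$ with the starting
point $-\eps-r$.
\end{proposition}

\begin{proof}
Let $X^\eps_0=\eps+r$ and $\Psi(y):=\int_\eps^y\dd z/a^\eps(z)$. Then
$\Psi(0)=-1/\kappa$, and $\Psi^{-1}=\phi_\eps$ on $[-1/\kappa,\infty)$. In the
It\^o--Tanaka formula for $\Psi(X^\eps)$, the coefficient of
$\dd L^{\pm\eps}(X^\eps)$ is
\[
\pm\frac12\biggl(\Bigl(1+\frac1{\kappa\eps}\Bigr)\eta_\eps
+1-\frac1{\kappa\eps}\biggr)=0.
\]
As $X^\eps$ spends no time at $\pm\eps$, the process $\Psi(X^\eps)$ is a
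continuous local martingale with bracket
$\Gamma_u=\int_0^u\dd s/a^\eps(X^\eps_s)$, an increasing homeomorphism of
$[0,\infty)$. Hence $\Psi(X^\eps_u)=W_{\Gamma_u}$ for a Brownian motion $W$
starting from $r$. For $t\le\tau$,
\[
\Gamma^{-1}_t=\int_0^ta^\eps\bigl(\phi_\eps(W_s)\bigr)\,\dd s=C_t,
\]
so that $X^\eps_{C_t}=\phi_\eps(W_t)$, which first vanishes at $t=\tau$. For
the last claim, note that $-X^\eps$ solves \eqref{eq:sde} with $-B$ in place of
$B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take signs $(S_n)$ as in Definition~\ref{def:snob} and, independently,
independent Brownian motions $(W^n)_{n\ge0}$ with $W^0_0=|x|$ and $W^n_0=0$ for
$n\ge1$. Let $\tau_n$ be the first hitting time of $-1/\kappa$ by $W^n$. With
$\ft_0:=0$ and $\ft_{n+1}:=\ft_n+\tau_n$, which tends to infinity, set
\[
V_t:=W^n_{t-\ft_n}\qquad\text{for }t\in[\ft_n,\ft_{n+1}).
\]

If $|x|>0$, we assume that $\eps<|x|$. In all cases, the starting point of
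$Z^\eps$ has modulus $\eps+(|x|-\eps)^+$. Let $\sigma_\eps<\ft_1$ be the first
time at which $W^0$ equals $(|x|-\eps)^+$. Almost surely $\sigma_\eps\to0$,
since $W^0$ immediately goes below its starting point. The two clocks are
\[
A_t:=\int_0^t\ind_{\{V_s>0\}}\,\dd s\quad(t\ge0)
\qquad\text{and}\qquad
A^\eps_t:=\int_{\sigma_\eps}^tc_\eps(V_s)\,\dd s\quad(t\ge\sigma_\eps).
\]

Proposition~\ref{prop:ebm} turns each $W^n$ into an EBM. Let $X$ be the SNOB
built from these EBMs and the signs $S_n$. Then
\[
\zeta_n=A_{\ft_n}\qquad\text{and}\qquad|X_{A_t}|=V_t^+\quad\text{for all }t\ge0.
\]
The clock $A^\eps$ is an increasing homeomorphism from $[\sigma_\eps,\infty)$
onto $[0,\infty)$, so that we may define
\[
Z^\eps_{A^\eps_t}:=S_n\phi_\eps(V_t)
\qquad\text{for }t\in[\ft_n,\ft_{n+1}),\ t\ge\sigma_\eps.
\]
By Proposition~\ref{prop:layer}, applied to $W^0_{\sigma_\eps+\cdot}$ and to
$W^1,W^2,\dots$, this process has the required distribution. Its lives begin at
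the times $\zeta^\eps_0:=0$ and $\zeta_n^\eps:=A^\eps_{\ft_n}$, $n\ge1$. From
the definitions, for $t\ge\sigma_\eps$,
\begin{equation}\label{eq:close}
|A^\eps_t-A_t|\le\sigma_\eps+\kappa\eps t
\qquad\text{and}\qquad
\bigl||Z^\eps_{A^\eps_t}|-|X_{A_t}|\bigr|=|\phi_\eps(V_t)-V_t^+|\le\eps.
\end{equation}

Let $\lambda_\eps$ be the piecewise affine homeomorphism of $[0,\infty)$ with
nodes $\lambda_\eps(\zeta^\eps_k)=\zeta_k$, $k\ge0$. Then $Z^\eps_u$ and
$X_{\lambda_\eps(u)}$ have the same sign for every $u$. Fix $n\ge1$, set
$\delta_\eps:=\sigma_\eps+\kappa\eps\ft_n$, and let $\omega$ be the modulus of
continuity of $|X|$ on $[0,\zeta_n]$. Any $u\le\zeta_n^\eps$ is equal to
$A^\eps_t$ for some $t\in[\sigma_\eps,\ft_n]$. By \eqref{eq:close}, the bound
$|\lambda_\eps(u)-u|\le\delta_\eps$ holds at the nodes up to $\zeta^\eps_n$,
and hence between them. The points $\lambda_\eps(u)$ and $A_t$ of $[0,\zeta_n]$
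are then at most $2\delta_\eps$ apart. Using \eqref{eq:close} again,
\begin{equation}\label{eq:final}
\sup_{u\le\zeta_n^\eps}\Bigl(|\lambda_\eps(u)-u|
+\rho\bigl(Z^\eps_u,X_{\lambda_\eps(u)}\bigr)\Bigr)
\le\delta_\eps+\eps+\omega(2\delta_\eps)\xrightarrow[\eps\to0]{}0.
\end{equation}
Given $T>0$, choose $n$ with $\zeta_n>T$. Then $\zeta_n^\eps>T$ for $\eps$
small, and \eqref{eq:final} gives \eqref{eq:J1}. So $Z^\eps$ converges almost
surely to $X$ in $\cD([0,\infty);\GG)$.

For a fixed $T>0$, almost surely $\zeta_k<T<\zeta_{k+1}$ for some $k$, and then
$\zeta^\eps_k<T<\zeta^\eps_{k+1}$ for $\eps$ small. Adding the node
$\lambda_\eps(T)=T$ changes nothing in the proof of \eqref{eq:final}, and gives
the almost sure convergence in $\cD([0,T];\GG)$. The convergences in
distribution follow.
\end{proof}

\end{document}
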